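\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{Rem}{\bf Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\RV}{\mathrm{RV}_\infty}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A Short Proof of the Limit Theorems for Conservative Flows\\ on Multiple Stochastic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai proved a central and a non-central limit theorem for the stationary sequence obtained by moving the kernel of a finite-variance multiple stochastic integral along a conservative infinite-measure flow. We give short proofs of both. They rest on one elementary identity, for the correlation of a multiple integral with the exponential of a single integral, and they do not use the method of moments. The proofs also give more. The functional central limit theorem needs no fourth moment, and the non-central limit theorem holds for integrals of every order, as Bai conjectured. The random measure may be asymmetric and may have a Gaussian component.
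\end{abstract}

\textbf{MSC Classification (2020)}: 60F17.

\section{Introduction}\label{Sec:intro}

The memory of a centered stationary sequence $(X_k)$ with finite variance shows in the behavior of its partial sums $S_n=X_1+\dots+X_n$ (see \cite{Sam}). If the covariances are summable, then $n^{-1/2}S_{\floor{nt}}$ typically converges to a Brownian motion, and one speaks of a \emph{central limit theorem}. If they decay like a non-summable power, a larger normalization is needed and the limit depends on the model. One then speaks of a \emph{non-central limit theorem}.

The best known non-central limits are the Hermite processes \cite{DM,Taq}. For an integer $p\ge1$ and $\beta\in(1-1/p,1)$, put $H=1-p(1-\beta)/2$ and
\begin{equation}\label{eq:kernel}
\kappa_s(x)=\frac{(s-x)_+^{\beta/2-1}}{\mathrm{B}(\beta/2,1-\beta)^{1/2}},\qquad
K_t(x_1,\dots,x_p)=\int_0^t\kappa_s(x_1)\cdots\kappa_s(x_p)\,ds,
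\end{equation}
where $\mathrm B$ is the beta function. Then $\int_\R\kappa_s\kappa_v\,dx=|s-v|^{\beta-1}$, and so $\int_{\R^p}K_t^2=t^{2H}/(H(2H-1))$. Let $I_p^W$ be the multiple integral with respect to a Gaussian white noise $W$ on $\R$. The standard Hermite process is the continuous version of
\begin{equation}\label{eq:Hermite}
Z_{p,\beta}(t)=C_{p,\beta}\,I_p^W(K_t),\qquad C_{p,\beta}=\big(H(2H-1)/p!\big)^{1/2}.
\end{equation}
The orders $p=1$ and $p=2$ give fractional Brownian motion and the Rosenblatt process.

This paper concerns the sequence
\begin{equation}\label{eq:model}
X_k=\int_{E^p}'f(T^kx_1,\dots,T^kx_p)\,M(dx_1)\cdots M(dx_p),\qquad k\ge0.
\end{equation}
Here $T$ is a conservative map preserving an infinite measure $\mu$ on $E$, and $M$ is an infinitely divisible random measure controlled by $\mu$. The prime means that diagonals are omitted. The kernel $f$ lives on $A^p$ for a set $A$ of finite measure, and $\mu(A\cap T^{-k}A)$ decays roughly like $k^{\beta-1}$. The covariances therefore decay like $k^{-p(1-\beta)}$.

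Sums of \eqref{eq:model} were studied for $M$ of infinite variance in \cite{OS,JOS,BOW}, for Gaussian $M$ in \cite{BT}, and for $p=1$ with finite variance and a Markov shift in \cite[Section 9.4]{Sam}. Bai \cite{Bai} treated multiple integrals with respect to a symmetric $M$ of finite variance without Gaussian part. His proof couples $M$ to a compound Poisson measure through series representations, and then finds the limits of all joint moments by a combinatorial analysis and a moment formula from \cite{BOW}. It needs the limit to be determined by its moments, which confines the non-central theorem to $p\le2$. Tightness in the central case takes a separate fourth moment computation. We know of no other proof of these theorems. Table \ref{tab} compares the conclusions of \cite{Bai} with ours.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Bai \cite{Bai} & This paper\\ \hline
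Finite-variance $M$ & symmetric, no Gaussian part & centered\\ \hline
$p(1-\beta)>1$ & f.d.d.; in $D[0,1]$ given a fourth moment & in $D[0,1]$\\ \hline
$p(1-\beta)<1$ & in $D[0,1]$ for $p=1,2$ & in $D[0,1]$ for all $p$\\ \hline
\end{tabular}
\caption{Convergence of the partial sum process of \eqref{eq:model}.}\label{tab}
\end{table}

We prove the central limit theorem by martingale approximation, a method due to Gordin \cite{Gor}, in the form developed in \cite{MW,DL,TK,PU}. The new ingredient is a bound on the dual operator of the product flow (Lemma \ref{Lem:key}). For the non-central theorem we show that the normalized sum is close in $L^2$ to a fixed function of finitely many asymptotically Gaussian single integrals. This plan is classical \cite{DM,Sur82}, and Treszczotko \cite{Tre} carried it out with Wick products to obtain Hermite processes of all orders from a Poisson system of stable particles. We use exponentials instead of Wick products, which removes the combinatorics. Related recent work includes a comparison of Poisson and Gaussian multiple integrals under a fourth-order Lindeberg condition \cite{MZ} and a functional Breuer--Major theorem with Poisson noise \cite{KW}. Our proofs use no result from \cite{Bai} or from these related papers; the facts quoted without proof are textbook ones.

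Section \ref{Sec:prelim} sets up the dynamical system and the integrals, Section \ref{Sec:main} states the theorems, and Section \ref{Sec:proofs} proves them.

\section{Preliminaries}\label{Sec:prelim}

We write $\mu(g)=\int g\,d\mu$ and $g^{\otimes p}(x_1,\dots,x_p)=g(x_1)\cdots g(x_p)$. The norm and inner product of any $L^2$ space are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The letter $c$ denotes positive constants. The arrow $\Rightarrow$ denotes weak convergence in $D[0,1]$ with the uniform metric. Our limits are continuous, so for partial sum processes this is the same as weak convergence in the Skorokhod topology.

Let $\RV(a)$ be the class of positive sequences that vary regularly with index $a$. We use two facts about $(x_n)\in\RV(a)$, both in \cite[Section 1.5]{BGT}. \emph{Karamata's theorem} says that $\sum_{k\le n}x_k\sim nx_n/(a+1)$ if $a>-1$. \emph{Potter's bounds} say that, for each $\delta>0$, we have $c^{-1}(m/n)^{a+\delta}\le x_m/x_n\le c(m/n)^{a-\delta}$ for $1\le m\le n$.

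We also use the \emph{totality of exponentials}: if $\cl G$ is a vector space of real random variables, then the $e^{iG}$, $G\in\cl G$, span a dense subspace of the complex space $L^2(\sigma(\cl G))$. This follows from the uniqueness theorem for Fourier transforms.

\subsection{Background from infinite ergodic theory}

Let $(E,\cl E,\mu)$ be an atomless $\sigma$-finite measure space with $\mu(E)=\infty$. Let $T:E\to E$ be measure preserving, conservative and ergodic. Then $\bigcup_{k\ge0}T^{-k}B=E$ mod $\mu$ whenever $\mu(B)>0$; see \cite[Chapter 1]{Aar}. The \emph{dual operator} $\wh T$ is defined by
\[
\mu(\wh Tg\cdot h)=\mu(g\cdot h\circ T).
\]
It is positive, preserves integrals, and contracts the $L^1$, $L^2$ and $L^\infty$ norms. The same holds for the dual operator $\wh T_p$ of $T_p=T\times\dots\times T$ on $(E^p,\mu^p)$, and testing on rectangles shows that $\wh T_p(g^{\otimes p})=(\wh Tg)^{\otimes p}$. Functions given on a subset are extended by zero. Our assumption on the flow is that of \cite{Bai}.

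\begin{Ass}\label{ass:dyn}
There are a set $A\in\cl E$ with $0<\mu(A)<\infty$ and a sequence $(b_n)\in\RV(1-\beta)$, $0<\beta<1$, with the following properties. The set $A$ is a Polish space whose Borel $\sigma$-field is $\cl E\cap A$. For every bounded, $\mu$-a.e.\ continuous $g$ on $A$, we have $b_n\wh T^ng\to\mu(g)$ in $L^\infty(A)$.
\end{Ass}

Put $e_k=\wh T^k1_A$, and let $u_k$ and $\underline u_k$ be the essential supremum and infimum of $e_k$ on $A$. Then
\begin{equation}\label{eq:u}
u_k\sim\underline u_k\sim\mu(A)/b_k.
\end{equation}
The next lemma is a mixing property in the sense of Krickeberg \cite{Kri}. It appears in \cite{BT,Bai}; we give a direct proof.

\begin{Lem}\label{Lem:mix}
If $F$ is bounded and $\mu^p$-a.e.\ continuous on $A^p$, then $b_n^p\,\mu^p(F\cdot F\circ T_p^n)\to\mu^p(F)^2$.
\end{Lem}
\begin{proof}
Let $\nu_n$ be the measure on $A^2$ obtained by mapping $b_n\mu|_{A\cap T^{-n}A}$ under $x\mapsto(x,T^nx)$. For $\mu$-continuity sets $B,C\subset A$, including $B=C=A$,
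\[
\nu_n(B\times C)=\int_Cb_n\wh T^n1_B\,d\mu\to\mu(B)\mu(C).
\]
On separable metric spaces, convergence on such rectangles implies weak convergence, and weak convergence passes to product measures \cite[Theorem 2.8]{Bil}. Hence $\nu_n^p\to\mu^{2p}$ weakly on $A^{2p}$. Now integrate the bounded, a.e.\ continuous function $F(x_1,\dots,x_p)F(y_1,\dots,y_p)$ against $\prod_j\nu_n(dx_j,dy_j)$.
\end{proof}

\subsection{Random measure and multiple stochastic integrals}

Let $\cl E_0$ be the family of sets of finite measure.

\begin{Ass}\label{ass:M}
The family $(M(B))_{B\in\cl E_0}$ is an independently scattered random measure with $\E e^{ivM(B)}=e^{-\mu(B)\psi(v)}$. Here, for some $\tau\ge0$ and some L\'evy measure $\rho$,
\[
\psi(v)=\frac{\tau^2v^2}2+\int_\R(1+ivy-e^{ivy})\,\rho(dy),\qquad \tau^2+\int_\R y^2\rho(dy)=1.
\]
\end{Ass}

Thus $M(B)$ has mean $0$ and variance $\mu(B)$. The setting of \cite{Bai} is $\tau=0$ with $\rho$ symmetric. We have $\psi(0)=\psi'(0)=0$, and $\psi''$ is continuous with $|\psi''|\le\psi''(0)=1$. So for each $\eta>0$ there is $c_\eta$ such that
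\begin{equation}\label{eq:Taylor}
|\psi(v)-v^2/2|+|\psi'(v)-v|^2\le\eta v^2+c_\eta|v|^3,\qquad v\in\R.
\end{equation}

The multiple integral is defined by $I_p(1_{B_1\times\dots\times B_p})=M(B_1)\cdots M(B_p)$ for disjoint $B_j\in\cl E_0$. These indicators span a dense subspace of $L^2(\mu^p)$, and $I_p$ extends to a linear map on that space with
\begin{equation}\label{eq:iso}
\|I_p(F)\|^2\le p!\,\|F\|^2,\quad\text{with equality for symmetric }F;
\end{equation}
see \cite[Chapter 5]{PT}. We write $M(g)=I_1(g)$. For real $g\in L^2(\mu)$ we have $\E e^{iM(g)}=e^{-\mu(\psi(g))}$, by independence for simple $g$ and by continuity in general.

The following identity drives both proofs. It expresses the known chaos expansion of an exponential; see \cite{Sur84} for the Poisson case.

\begin{Lem}\label{Lem:id}
For $F\in L^2(\mu^p)$ and real $g\in L^2(\mu)$,
\begin{equation}\label{eq:id}
\E\big[I_p(F)e^{iM(g)}\big]=i^p\,\mu^p\big(F\cdot\psi'(g)^{\otimes p}\big)\,\E e^{iM(g)}.
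\end{equation}
\end{Lem}
\begin{proof}
Since $\psi'$ is Lipschitz and vanishes at $0$, both sides are $L^2$-continuous in $F$ and in $g$. They are also linear in $F$. So we may assume that $g$ is simple and that $F=1_{B_1\times\dots\times B_p}$, where the $B_j$ are disjoint and $g$ is constant on each of them. Both expectations then factor by independence, and \eqref{eq:id} reduces to
\[
\E[M(B)e^{ivM(B)}]=i\mu(B)\psi'(v)\,\E e^{ivM(B)}.
\]
This follows by differentiating the characteristic function.
\end{proof}

The lemma applies in particular to $W$, with Lebesgue measure as $\mu$ and $\psi'(v)=v$.

\section{Main results}\label{Sec:main}

From now on, Assumptions \ref{ass:dyn} and \ref{ass:M} hold, $f$ is a symmetric, bounded, $\mu^p$-a.e.\ continuous function on $A^p$, and $X_k=I_p(f\circ T_p^k)$. When $p(1-\beta)<1$, put
\begin{equation}\label{eq:an}
a_n=\frac{n}{C_{p,\beta}\,b_n^{p/2}}=\left(\frac{p!}{H(2H-1)}\right)^{1/2}\frac n{b_n^{p/2}},\qquad\text{so that }(a_n)\in\RV(H).
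\end{equation}

\begin{Cor}\label{Cor:var}
If $p(1-\beta)>1$, then $\sigma^2=\sum_{k\in\mathbb Z}\E[X_0X_{|k|}]$ converges absolutely and $\E S_n^2/n\to\sigma^2$. If $p(1-\beta)<1$, then $\E S_n^2/a_n^2\to\mu^p(f)^2$.
\end{Cor}
\begin{proof}
By \eqref{eq:iso} and Lemma \ref{Lem:mix}, $\E[X_0X_k]=p!\,\mu^p(f\cdot f\circ T_p^k)=(p!\,\mu^p(f)^2+o(1))b_k^{-p}$. Insert this in $\E S_n^2=\sum_{m=0}^{n-1}\sum_{|k|\le m}\E[X_0X_{|k|}]$. In the second case, apply Karamata's theorem twice.
\end{proof}

\begin{Thm}\label{Thm:CLT}
If $p(1-\beta)>1$, then, with $B$ a standard Brownian motion,
\[
\big(n^{-1/2}S_{\floor{nt}}\big)_{t\in[0,1]}\Rightarrow\big(\sigma B(t)\big)_{t\in[0,1]}.
\]
\end{Thm}

This contains \cite[Theorem 3.2]{Bai}, where functional convergence requires $\int y^4\rho(dy)<\infty$.

\begin{Thm}\label{Thm:nCLT}
If $p\ge1$ and $p(1-\beta)<1$, then
\[
\big(a_n^{-1}S_{\floor{nt}}\big)_{t\in[0,1]}\Rightarrow\big(\mu^p(f)Z_{p,\beta}(t)\big)_{t\in[0,1]}.
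\]
\end{Thm}

This contains \cite[Theorem 3.3]{Bai}, which is the case $p\le2$, and proves \cite[Conjecture 3.4]{Bai}. As in \cite{Bai}, the boundary case $p(1-\beta)=1$ is not treated.

\begin{Rem}
In the arXiv text of \cite{Bai}, the formula for $a_n$ has $p!$ in the denominator. That is a misprint: the constant is meant to match the variance of the limit, and by Corollary \ref{Cor:var} this forces \eqref{eq:an}.
\end{Rem}

\section{Proofs of the main results}\label{Sec:proofs}

Section \ref{sec:red} proves two general criteria, one for each theorem. We then verify them using \eqref{eq:id}. For the central limit theorem, \eqref{eq:id} identifies the dual operator of the shift acting on $M$. For the non-central one, it computes the correlations of $S_n$ with exponentials.

\subsection{Reduction}\label{sec:red}

Let $\theta$ be an ergodic measure-preserving map of a probability space, and let $P$ be its dual operator. Thus $P(h\circ\theta)=h$, and $h\mapsto(Ph)\circ\theta$ is the conditional expectation given $\theta$. For $h\in L^2$ put
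\[
S_k(h)=\sum_{l=1}^kh\circ\theta^l,\qquad N_n(h)=\Big\|\max_{k\le n}|S_k(h)|\Big\|,\qquad V_m=I+P+\dots+P^{m-1}.
\]
If $Pd=0$, then $d\circ\theta^n,\dots,d\circ\theta$ are martingale differences in this order. Doob's inequality and the invariance principle for stationary ergodic martingale differences \cite[Theorem 18.3]{Bil} then give, after time reversal,
\begin{equation}\label{eq:mart}
N_n(d)\le4\sqrt n\,\|d\|,\qquad n^{-1/2}S_{\floor{nt}}(d)\Rightarrow\|d\|B(t).
\end{equation}

The first criterion is known \cite{TK,PU}. To keep the paper self-contained we include a proof, which follows the dyadic idea of \cite{MW,PU}.

\begin{Lem}\label{Lem:MW}
Let $X\in L^2$ satisfy $\|V_mX\|^2\le cm^{1-\delta}$ for some $\delta>0$ and all $m$. Then $s=\lim_nn^{-1/2}\|S_n(X)\|$ exists, and $n^{-1/2}S_{\floor{nt}}(X)\Rightarrow sB(t)$.
\end{Lem}
\begin{proof}
Let $m$ run through $1,2,4,\dots$. The numbers $\epsilon_m=m^{-1/2}\|V_mX\|$ are then summable. Put
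\[
g_m=\frac{V_m^2X}{2m},\qquad h_m=g_m-Pg_m=\frac{(I-P^m)V_mX}{2m}=\frac{V_mX}m-\frac{V_{2m}X}{2m},\qquad d_m=g_m-(Pg_m)\circ\theta.
\]
Then $X=\sum_mh_m$ and $Pd_m=0$. Moreover,
\[
\|g_m\|\le\tfrac12\sqrt m\,\epsilon_m,\qquad\|h_m\|\le\epsilon_m/\sqrt m,\qquad
\|d_m\|^2=\|g_m\|^2-\|Pg_m\|^2\le2\|g_m\|\|h_m\|\le\epsilon_m^2.
\]
So $d=\sum_md_m$ converges in $L^2$ and $Pd=0$. By \eqref{eq:mart} it suffices to show that $N_n(X-d)=o(\sqrt n)$.

We have $X-d=\sum_mr_m$, where $r_m=h_m-d_m=(Pg_m)\circ\theta-Pg_m$. The sums $S_k(r_m)$ telescope, so $\|S_k(r_m)\|\le\sqrt m\,\epsilon_m$ for all $k$. Telescoping also gives $N_n(r_m)=o(\sqrt n)$ for fixed $m$, because $\E\max_{1\le k\le n}g^2\circ\theta^k\le L+n\E[g^2;g^2>L]$ for all $g\in L^2$ and $L>0$. By dominated convergence in $m$, it remains to prove that $N_n(r_m)\le9\sqrt n\,\epsilon_m$.

For $n\le m$, \eqref{eq:mart} gives $N_n(r_m)\le n\|h_m\|+4\sqrt n\|d_m\|\le5\sqrt n\,\epsilon_m$. For $n>m$, cover $\{1,\dots,n\}$ by at most $2n/m$ blocks $(jm,(j+1)m]$. The maximum of $|S_k(r_m)|$ over one block has norm at most $\|S_{jm}(r_m)\|+N_m(r_m)\le6\sqrt m\,\epsilon_m$. Summing squares over the blocks gives $N_n(r_m)^2\le72n\epsilon_m^2$.
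\end{proof}

The second criterion is a version of the fact that weak convergence and convergence of norms imply strong convergence. Second moments are used in a similar way in small subgraph conditioning \cite{Jan95}.

\begin{Lem}\label{Lem:test}
Let $G_n(\phi)$ and $G(\phi)$ be real random variables depending linearly on $\phi$ in a real vector space. Let $Y_n(t)$ and $Y(t)$ be real and square integrable, with each $Y(t)$ measurable with respect to the family $(G(\phi))_\phi$. Suppose that, for all $\phi$ and $t$,
\begin{enumerate}
\item[(i)] $\E e^{iG_n(\phi)}\to\E e^{iG(\phi)}$;
\item[(ii)] $\E[Y_n(t)e^{iG_n(\phi)}]\to\E[Y(t)e^{iG(\phi)}]$;
\item[(iii)] $\E Y_n(t)^2\to\E Y(t)^2$.
\end{enumerate}
Then $Y_n\to Y$ in finite-dimensional distributions.
\end{Lem}
\begin{proof}
Fix $t_1,\dots,t_q$ and $\epsilon>0$. By totality, there are finite linear combinations $R_j$ of the $e^{iG(\phi)}$ with $\|Y(t_j)-R_j\|<\epsilon$. Let $R_{n,j}$ be the same combinations with $G_n$ in place of $G$. By (i) and linearity, $G_n\to G$ in finite-dimensional distributions, so $(R_{n,j})_j\to(R_j)_j$ in law. Expanding the square and using (i)--(iii), we get
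\[
\|Y_n(t_j)-R_{n,j}\|^2\to\|Y(t_j)-R_j\|^2<\epsilon^2.
\]
Test against bounded Lipschitz functions and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of the central limit theorem}

We may take $M$ to be the coordinate process on $\R^{\cl E_0}$. Define the shift by $(\theta\omega)(B)=\omega(T^{-1}B)$. It preserves the law of $M$, because $T$ preserves $\mu$. The relation $I_p(F)\circ\theta=I_p(F\circ T_p)$ holds for the indicators that define $I_p$, and hence for all $F$. In particular $X_k=X_0\circ\theta^k$. The next lemma is familiar for Poisson suspensions; compare \cite{Sur84,Roy}.

\begin{Lem}\label{Lem:shift}
The map $\theta$ is mixing, and its dual operator satisfies $PI_p(F)=I_p(\wh T_pF)$ for $F\in L^2(\mu^p)$.
\end{Lem}
\begin{proof}
Let $g,h$ be real simple functions supported in $D=\bigcup_{k=0}^LT^{-k}A$ for some $L$. These sets exhaust $E$, so the corresponding exponentials $e^{iM(g)}$ span a dense subspace of $L^2$. The function $\psi(g+h\circ T^n)-\psi(g)-\psi(h\circ T^n)$ is bounded uniformly in $n$. It vanishes outside $D\cap T^{-n}D$, whose measure tends to $0$ by \eqref{eq:u}. Therefore
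\[
\E\big[e^{iM(g)}\,(e^{iM(h)}\circ\theta^n)\big]=e^{-\mu(\psi(g+h\circ T^n))}\to\E e^{iM(g)}\,\E e^{iM(h)},
\]
which proves mixing. The second claim follows by applying \eqref{eq:id} to $g\circ T$ and to $g$:
\[
\E\big[I_p(F)\,(e^{iM(g)}\circ\theta)\big]
=i^p\mu^p\big(F\cdot(\psi'(g)^{\otimes p}\circ T_p)\big)\,\E e^{iM(g)}
=\E\big[I_p(\wh T_pF)\,e^{iM(g)}\big].\qedhere
\]
\end{proof}

Assumption \ref{ass:dyn} controls $e_k=\wh T^k1_A$ only on $A$. To control it on all of $E$, we split orbits at their last visit to $A$, a standard device of renewal theory.

\begin{Lem}\label{Lem:key}
If $p(1-\beta)>1$, then $\big\|\sum_{k=0}^{n-1}e_k^{\otimes p}\big\|^2\le cn^{1-\delta}$ for some $\delta>0$.
\end{Lem}
\begin{proof}
Choose $\delta\in(0,\beta/2)$ so small that $\gamma:=1-\beta-4\delta>1/p$. Put $Qg=1_{A^c}\wh Tg$, $q_j=Q^j1_A$ and $\pi_j=\mu(q_j)$. The sequence $(\pi_j)$ is non-increasing. Also $\sum_{j\ge0}q_j\le1$, by induction from $\sum_{j\le J+1}q_j=1_A+Q\sum_{j\le J}q_j$. Iterating $e_k=1_Ae_k+Qe_{k-1}$ gives $e_k=\sum_{j=0}^kQ^j(1_Ae_{k-j})$, and so
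\begin{equation}\label{eq:last}
\sum_{j=0}^k\underline u_{k-j}\,q_j\le e_k\le\sum_{j=0}^ku_{k-j}\,q_j.
\end{equation}
Integrating the left inequality gives $\pi_k\sum_{j=0}^k\underline u_j\le\mu(A)$. By \eqref{eq:u}, Karamata's theorem and Potter's bounds,
\begin{equation}\label{eq:powers}
\pi_k\le c(1+k)^{-\beta+\delta},\qquad u_k\le c(1+k)^{\beta-1+\delta}=c(1+k)^{-\gamma-3\delta}.
\end{equation}

Set $u_k=0$ for $k<0$. For $J=(j_1,\dots,j_p)$ with non-negative entries, put $q_J=q_{j_1}\otimes\dots\otimes q_{j_p}$ and $w_J=\sum_{k=0}^{n-1}u_{k-j_1}\cdots u_{k-j_p}$. The right inequality in \eqref{eq:last} gives $\sum_{k=0}^{n-1}e_k^{\otimes p}\le\sum_Jw_Jq_J$. Since $\sum_Jq_J\le1$, the Cauchy--Schwarz inequality bounds the square of this function by $\sum_Jw_J^2q_J$. Integrating,
\begin{equation}\label{eq:CS}
\Big\|\sum_{k=0}^{n-1}e_k^{\otimes p}\Big\|^2\le\sum_Jw_J^2\,\pi_{j_1}\cdots\pi_{j_p}=\sum_{k,l=0}^{n-1}\Big(\sum_{j\ge0}\pi_ju_{k-j}u_{l-j}\Big)^p.
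\end{equation}
For $j\le k\le l$, \eqref{eq:powers} gives $u_{l-j}\le c(1+l-k)^{-\gamma}(1+k-j)^{-3\delta}$. For $k\le l$ the inner sum in \eqref{eq:CS} is therefore at most
\[
c(1+l-k)^{-\gamma}\sum_{j=0}^k(1+j)^{-\beta+\delta}(1+k-j)^{\beta-1-2\delta}\le c(1+l-k)^{-\gamma}(1+k)^{-\delta}.
\]
In the last step we split the sum at $k/2$ and used that its two exponents exceed $-1$ and add up to $-1-\delta$. As $p\gamma>1$, the right side of \eqref{eq:CS} is at most $c\sum_{k=0}^{n-1}(1+k)^{-p\delta}\le cn^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CLT}]
By positivity, $|\wh T_p^kf|\le(\sup|f|)\,e_k^{\otimes p}$. Lemma \ref{Lem:shift}, \eqref{eq:iso} and Lemma \ref{Lem:key} now give
\[
\|V_nX_0\|^2\le p!\,\Big\|\sum_{k=0}^{n-1}\wh T_p^kf\Big\|^2\le cn^{1-\delta}.
\]
So Lemma \ref{Lem:MW} applies to $X_0$, and $s=\sigma$ by Corollary \ref{Cor:var}.
\end{proof}

\subsection{Proof of the non-central limit theorem}

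Assume that $p(1-\beta)<1$, and put $\xi_k=(1_A\circ T^k)/\mu(A)$. Let $\phi$ range over the step functions spanned by $1_{(0,x]}$, $0<x\le1$. With $\kappa_s$ and $K_t$ as in \eqref{eq:kernel}, define
\[
g_n^\phi=\frac{\sqrt{b_n}}n\sum_{k=1}^n\phi(k/n)\xi_k,\qquad
g^\phi=\int_0^1\phi(s)\kappa_s\,ds\in L^2(\R),\qquad
K_{n,t}=\frac{b_n^{p/2}}n\sum_{k=1}^{\floor{nt}}\xi_k^{\otimes p}.
\]

\begin{Lem}\label{Lem:limits}
Fix $\phi$ and $t\in[0,1]$, and write $g_n=g_n^\phi$ and $g=g^\phi$. Then
\[
\|g_n\|\to\|g\|,\qquad\langle K_{n,t},g_n^{\otimes p}\rangle\to\langle K_t,g^{\otimes p}\rangle,\qquad\mu(|g_n|^3)\to0.
\]
\end{Lem}
\begin{proof}
For $s\in(0,1]$ put
\[
\Phi_n(s)=\sqrt{b_n}\,\mu(\xi_{\ceil{ns}}g_n),\qquad\Phi(s)=\int_\R\kappa_sg\,dx=\int_0^1\phi(v)|s-v|^{\beta-1}dv.
\]
We claim that $\Phi_n\to\Phi$ pointwise and boundedly. By \eqref{eq:u} we have $\mu(\xi_0\xi_j)\sim1/b_j$. So the increasing sequence $\sum_{j=0}^m\mu(\xi_0\xi_j)\sim m/(\beta b_m)$ belongs to $\RV(\beta)$. For $\phi=1_{(0,x]}$ it follows that
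\[
\Phi_n(s)=\frac{b_n}n\sum_{j=1-\ceil{ns}}^{\floor{nx}-\ceil{ns}}\mu(\xi_0\xi_{|j|})\to\int_{-s}^{x-s}|y|^{\beta-1}dy=\Phi(s),
\]
with a bound uniform in $n$ and $s$. The claim follows by linearity. Bounded convergence now gives
\[
\|g_n\|^2=\int_0^1\phi\Big(\frac{\ceil{ns}}n\Big)\Phi_n(s)\,ds\to\int_0^1\phi\,\Phi\,ds,\qquad
\langle K_{n,t},g_n^{\otimes p}\rangle=\int_0^{\floor{nt}/n}\Phi_n^p\,ds\to\int_0^t\Phi^p\,ds.
\]
By Fubini's theorem, these limits are $\|g\|^2$ and $\langle K_t,g^{\otimes p}\rangle$.

For $k\le l\le m$, duality gives
\[
\mu(T^{-k}A\cap T^{-l}A\cap T^{-m}A)=\int_{A\cap T^{-(m-l)}A}e_{l-k}\,d\mu\le\mu(A)\,u_{l-k}u_{m-l}.
\]
Hence $\mu(|g_n|^3)\le c\,b_n^{3/2}n^{-2}\big(\sum_{j=0}^nu_j\big)^2\le c\,b_n^{-1/2}\to0$.
\end{proof}

\begin{Lem}\label{Lem:meas}
For $t\in[0,1]$, the variable $I_p^W(K_t)$ is a.s.\ equal to a measurable function of $(W(g^\phi))_\phi$.
\end{Lem}
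\begin{proof}
Let $\cl H\subset L^2(\R)$ be the closure of the space of all $g^\phi$. If $h\perp\cl H$, then $s\mapsto\int\kappa_sh\,dx$ has integral zero over every interval $(0,v]\subset(0,1]$, so it vanishes a.e.\ on $(0,1]$. Therefore
\[
\langle K_t,h_1\otimes\dots\otimes h_p\rangle=\int_0^t\prod_{j=1}^p\Big(\int_\R\kappa_sh_j\,dx\Big)ds=0
\]
whenever one of $h_1,\dots,h_p\in L^2(\R)$ is orthogonal to $\cl H$. Fubini's theorem applies in both places, because $\kappa_s\ge0$ and the functions $\int_0^1\kappa_s\,ds$ and $K_t$ are square integrable. It follows that $K_t$ lies in the closed span of the products $h_1\otimes\dots\otimes h_p$ with all $h_j\in\cl H$. The Wiener--It\^o integral of such a product is a polynomial in $W(h_1),\dots,W(h_p)$ \cite[Chapter 7]{Jan97}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:nCLT}]
\emph{Finite-dimensional distributions.} The kernel $f-\mu^p(f)\xi_0^{\otimes p}$ satisfies the same hypotheses as $f$ and has integral zero. By Corollary \ref{Cor:var}, its contribution to $S_{\floor{nt}}/a_n$ tends to $0$ in $L^2$. So we may assume that $f=\xi_0^{\otimes p}$, in which case $S_{\floor{nt}}/a_n=C_{p,\beta}I_p(K_{n,t})$. In view of \eqref{eq:Hermite}, it suffices to apply Lemma \ref{Lem:test} to
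\[
Y_n(t)=I_p(K_{n,t}),\qquad Y(t)=I_p^W(K_t),\qquad G_n(\phi)=M(g_n^\phi),\qquad G(\phi)=W(g^\phi).
\]
Measurability is Lemma \ref{Lem:meas}. Corollary \ref{Cor:var} gives $\E Y_n(t)^2\to C_{p,\beta}^{-2}t^{2H}=\E Y(t)^2$, which is (iii). In particular $\|K_{n,t}\|$ is bounded in $n$.

Fix $\phi$ and drop it from the notation. By \eqref{eq:Taylor} and Lemma \ref{Lem:limits},
\[
\mu(\psi(g_n))\to\|g\|^2/2,\qquad\|\psi'(g_n)-g_n\|\to0.
\]
The first limit is (i). The second, together with $|\psi'(v)|\le|v|$, gives
\[
\|\psi'(g_n)^{\otimes p}-g_n^{\otimes p}\|\le p\,\|g_n\|^{p-1}\|\psi'(g_n)-g_n\|\to0.
\]
Using \eqref{eq:id} for $M$, then Lemma \ref{Lem:limits}, and then \eqref{eq:id} for $W$, we obtain (ii):
\[
\E[Y_n(t)e^{iM(g_n)}]=i^p\langle K_{n,t},g_n^{\otimes p}\rangle\,\E e^{iM(g_n)}+o(1)
\to i^p\langle K_t,g^{\otimes p}\rangle\,\E e^{iW(g)}=\E[Y(t)e^{iW(g)}].
\]

\emph{Tightness.} This is the usual argument under long memory. Return to a general $f$, put $Z_n(t)=S_{\floor{nt}}/a_n$, and fix $\lambda\in(1,2H)$. Corollary \ref{Cor:var} and Potter's bounds give $\E S_m^2/a_n^2\le c(m/n)^\lambda$ for $m\le n$. Hence, for $t_1\le t\le t_2$,
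\[
\E\big[|Z_n(t)-Z_n(t_1)|\,|Z_n(t_2)-Z_n(t)|\big]\le c(t_2-t_1)^\lambda.
\]
Indeed, one factor vanishes if $t_2-t_1<1/n$, and otherwise the bound follows from stationarity and the Cauchy--Schwarz inequality. Such a bound with $\lambda>1$, together with finite-dimensional convergence to a continuous process, implies weak convergence in $D[0,1]$ \cite[Theorem 13.5]{Bil}.
\end{proof}

\end{document}
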